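\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\TS}{\textsf{2-SAT}}
\newcommand{\HS}{\textsf{HORN-SAT}}
\newcommand{\TM}{\textsf{2-SAT-MOD}}
\newcommand{\HM}{\textsf{HORN-SAT-MOD}}
\newcommand{\LM}{\textsf{LIN-2-MOD}}
\newcommand{\CS}{\textsf{CIRCUIT-SAT}}
\newcommand{\CL}{\textsf{CLIQUE}}
\newcommand{\DE}{\textsf{DECODING}}
\newcommand{\FPT}{\mathsf{FPT}}
\newcommand{\Wo}{\mathsf{W[1]}}
\newcommand{\WP}{\mathsf{W[P]}}

\title{CSPs with Global Modular Constraints after ETH:\\ Faster Algorithms and Matching Reductions}
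\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brakensiek, Gopi and Guruswami studied \TS, \HS\ and linear equations over $\F_2$ with one extra congruence modulo $M$. They solved the prime-power case of each, and \TS\ for every $M$, in time $n^{M+O(1)}$. Their lower bounds assume the Exponential Time Hypothesis, which has since been refuted. We improve two of the three algorithms and prove lower bounds that do not use ETH.

For prime $M$, modular \TS\ is equivalent to finding a clique on $M-1$ vertices, and for every $M$ it is solvable in time $n^{0.9M+O(1)}$. For odd prime powers $M$, we halve the exponent for linear equations. Unless $\FPT=\WP$, modular \HS\ is solvable in polynomial time exactly when $M$ is a prime power. The classification of \TS\ and \HS\ extends to a global constraint over any finite group: assuming $\FPT\ne\Wo$, the tractable groups are the nilpotent groups and the $p$-groups, respectively.
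\end{abstract}

\section{Introduction}

We study the cost of adding a congruence
\[
a_1x_1+\dots+a_nx_n\equiv a \pmod M
\]
to a tractable Boolean constraint satisfaction problem on $n$ variables. Following Brakensiek, Gopi and Guruswami~\cite{BGG}, we write $\TM_M(n)$, $\HM_M(n)$ and $\LM_M(n)$ when the other constraints are 2-clauses, Horn clauses and linear equations over $\F_2$, respectively. Each of these can express equality of variables. Hence prescribing the Hamming weight modulo $M$ is the same problem, up to a factor $M$ in $n$.

\subsection{Modular CSPs and ETH}

The main theorem of~\cite{BGG} gives algorithms with running time $n^{M+O(1)}$ for $\TM_M$ for all $M$, and for $\HM_M$ and $\LM_M$ when $M$ is a prime power. The last of these is randomized and also handles twice an odd prime power. The Horn algorithm builds on work of N\"agele, Sudakov and Zenklusen~\cite{NSZ} on submodular minimization.

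Assuming ETH, the same theorem excludes time $n^{o(M/\log M)}$ for the Horn and linear problems. It also excludes polynomial time when $M$ has two distinct prime factors (two odd ones in the linear case). No lower bound on the exponent is given for \TS. The authors ask whether $\TM_M$ is fixed-parameter tractable in $M$, and what happens for a global constraint over a non-abelian group.

ETH was refuted in two preprints of October 2026; see Gaspers~\cite{Gas} for the history and a proof. The lower bounds of~\cite{BGG} are therefore vacuous as stated, although their reductions from \textsf{3-SAT} remain valid. As Molter~\cite{Mol} does for other problems, we look for lower bounds that rest on the separation of parameterized complexity classes.

\subsection{Our Results}

\CS\ asks whether a Boolean circuit with $b$ inputs and $s$ gates is satisfiable. \DE\ asks whether a given affine subspace of $\F_2^L$ contains a vector of a given Hamming weight. We write $\omega<2.38$ for the exponent of matrix multiplication. An unsubscripted $O(1)$ in an exponent is independent of $M$.

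\begin{theorem}[Main results]\label{thm:main}
Fix $M\ge2$.
\begin{enumerate}
\item $\TM_M(n)$ is solvable deterministically in time $n^{0.9M+O(1)}$, and $(M-1)$-\CL\ on $N$ vertices reduces to $\TM_M((M-1)N)$.

Conversely, if $M$ is prime, then $\TM_M(n)$ reduces in time $O_M(n^4)$ to the disjunction of $(\log n)^{O_M(1)}$ instances of $(M-1)$-\CL\ on at most $(M-1)n$ vertices. In particular it is solvable in time $n^{\omega M/3+O(1)}$.

\item \CS\ reduces to $\HM_M(n)$ with $n=O(s)+O_M(2^{b/(M-1)})$. If $M$ has $r\ge2$ distinct prime factors, it also reduces with
\[
n=O(s)+\exp\bigl(O_M(b^{1/r}(\log b)^{1-1/r})\bigr).
\]

\item If $q$ is an odd prime power and $M\in\{q,2q\}$, then $\LM_M(n)$ is solvable in randomized time $n^{(q-1)/2+O(1)}$.

For odd $M$, \DE\ reduces to $\LM_M(n)$ with $n=O_M(L^2\,2^{L/(M-1)})$. For any $M$ with $r\ge2$ distinct odd prime factors, it reduces with $n=\exp(O_M(L^{1/r}(\log L)^{1-1/r}))$.
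\end{enumerate}
All reductions are deterministic and take time polynomial in $n$.
\end{theorem}

The theorem is unconditional. To read it as a list of lower bounds, we use the classes $\FPT\subseteq\Wo\subseteq\WP$ and, for the quantitative bounds, the following hypotheses. We know of no refutation of any of them.
\begin{itemize}
\item[(C)] For some $c$, \CS\ with $s\le b^c$ has no $2^{o(b)}$-time algorithm.
\item[(C$^+$)] For no $\varepsilon>0$ does \CS\ have a $2^{(1-\varepsilon)b}\poly(s)$-time algorithm.
\item[(D)] For some $\delta>0$, \DE\ has no randomized $O(2^{\delta L})$-time algorithm.
\end{itemize}

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item[(a)] With a prime $M$ as the parameter, $\TM_M$ is $\Wo$-complete, $\HM_M$ is $\WP$-complete, and $\LM_M$ is $\Wo$-hard.
\item[(b)] Unless $\FPT=\WP$, the problem $\HM_M$ is in $\mathsf P$ if and only if $M$ is a prime power.
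\item[(c)] Under {\rm(C$^+$)}, $\HM_M$ has no $O(n^{M-1-\varepsilon})$-time algorithm for any $M\ge4$ and $\varepsilon>0$. Under {\rm(D)}, $\LM_M$ requires time $n^{\Omega(M)}$ for odd $M$.
\item[(d)] Let $r\ge2$. Time $n^{o((\log n/\log\log n)^{r-1})}$ is impossible for $\HM_M$ under {\rm(C)} if $M$ has $r$ distinct prime factors. It is impossible for $\LM_M$ under {\rm(D)} if $M$ has $r$ distinct odd prime factors.
\end{enumerate}
\end{corollary}

Part (a) answers the fixed-parameter question of~\cite{BGG}. The bound in (d) is the one announced in their informal main theorem. Their proofs give $\exp(\Omega_M((\log n/\log\log n)^r))$, whose exponent is smaller by a factor $\log\log n$.

The table shows the exponent of $n$ for an odd prime $M$, up to additive constants.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{\cite{BGG}}&\multicolumn{2}{c|}{This paper}\\ \cline{2-5}
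&Algorithm&Hardness (ETH)&Algorithm&Hardness\\ \hline
$\TM_M$&$M$&--&\multicolumn{2}{c|}{that of $(M-1)$-\CL}\\ \hline
$\HM_M$&$M$&$\Omega(M/\log M)$&$M$&$M$ under (C$^+$)\\ \hline
$\LM_M$&$M$&$\Omega(M/\log M)$&$M/2$&$\Omega(M)$ under (D)\\ \hline
\end{tabular}
\end{center}

\noindent\textbf{Extension to all finite groups.} For a fixed finite group $G$, let $\TS_G$ and $\HS_G$ have the global constraint $g_1^{x_1}\cdots g_n^{x_n}=g_0$, where $g_0,\dots,g_n\in G$ are part of the input.

\begin{theorem}\label{thm:groups}
Unless $\FPT=\Wo$, the problem $\TS_G$ is in $\mathsf P$ if and only if $G$ is nilpotent. Unless $\FPT=\WP$, the problem $\HS_G$ is in $\mathsf P$ if and only if $G$ is a $p$-group for some prime $p$.
\end{theorem}

\subsection{Our Techniques and Connections}

\paragraph{$\TM_M$ and chain partitions.} The main work is the reduction to \CL. After a change of variables, solutions are down-sets of a partial order, and a minimal solution is generated by fewer than $M$ elements. Consistency of the generators is a pairwise condition. The weight of the set they generate is not, because it involves intersections of all orders. We show that, in the narrow posets that matter, this weight is nevertheless determined by $O_M(\log\log n)$ bits, each of which can be checked on one or two generators. The proof sorts elements by the number of elements above them, as in the heavy-path decomposition of a tree~\cite{ST}. For composite $M$ we also use a theorem of Savchev and Chen~\cite{SC} on zero-sum-free sequences.

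\paragraph{$\HM_M$ and limited nondeterminism.} The reduction of~\cite{BGG} uses the polynomial of Barrington, Beigel and Rudich~\cite{BBR} to check every clause of a formula. But Horn clauses can evaluate a circuit by themselves. What they cannot do is force each input to receive a value. We use the congruence only for that purpose, so its cost does not depend on the size of the circuit. Encoding blocks of input bits in unary is the $k\log n$ trick of Abrahamson, Downey and Fellows~\cite{ADF}. It saves a factor $\log\log n$ here just as a large alphabet does in Grolmusz's set systems~\cite{Gro}.

\paragraph{$\LM_M$ and counting modulo $p$.} The algorithm of~\cite{BGG} samples solutions of the linear system, and their Hadamard-code example shows that this can take $\Omega_M(n^{M-1})$ samples. We instead isolate a solution, following Valiant and Vazirani~\cite{VV}. We then count solutions modulo a prime by meeting in the middle~\cite{HS} among the Fourier characters.

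\subsection{Future directions}

Three natural statements are not proved here.
\begin{itemize}
\item Is $\TM_M$ equivalent to $(M-1)$-\CL\ for composite $M$ as well?
\item Does $\LM_{15}\in\mathsf P$ imply $\FPT=\Wo$? Our evidence for its hardness is the reduction from \DE. We also do not classify linear equations with a non-abelian constraint.
\item Do the problems in Corollary~\ref{cor:main}(d) have quasi-polynomial algorithms? We give no new algorithms for those moduli.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} collects definitions and polynomial representations. Sections~\ref{sec:horn}, \ref{sec:lin} and~\ref{sec:2sat} treat the three problems, each proving its share of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Appendix~\ref{app:groups} proves Theorem~\ref{thm:groups}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexity basics}

Logarithms are binary. Horn clauses have at most three literals, and linear systems are given without redundant equations. Circuits have fan-in at most two, and inputs count as gates.

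We use two standard facts~\cite{FG}. First, $k$-\CL\ is $\Wo$-complete. Second, a problem with input length $N$ and parameter $k$ lies in $\WP$ exactly when it can be decided in time $f(k)\poly(N)$ with $h(k)\lceil\log N\rceil$ nondeterministic bits, for computable $f$ and $h$. Such a problem therefore reduces in fixed-parameter time to \CS\ with $h(k)\lceil\log N\rceil$ inputs.

Ne\v set\v ril and Poljak~\cite{NP} solve $k$-\CL\ on $N$ vertices in time $N^{\omega k/3+O(1)}$.

\subsection{Polynomial preliminaries}

The facts in this subsection are known. If $q$ is a power of a prime $p$ and $Z\ge0$ is an integer, Lucas's theorem gives
\begin{equation}\label{eq:lucas}
\binom{Z}{q-1}\bmod p=\begin{cases}1&\text{if }Z\equiv-1\pmod q,\\0&\text{otherwise.}\end{cases}
\end{equation}
A multilinear integer polynomial $P(y_1,\dots,y_K)$ \emph{represents $\mathsf{NAND}_K$ modulo $M$} if the all-ones vector is its only zero modulo $M$ in $\{0,1\}^K$.

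\begin{lemma}[\cite{BBR}]\label{lem:nand}
If $K<M$, then $\mathsf{NAND}_K$ has a representation modulo $M$ of degree $1$. If $M$ has $r$ distinct prime factors, then for every $K$ it has an explicit representation of degree $O_M(K^{1/r})$.
\end{lemma}
\begin{proof}
Let $Z=\sum_j(1-y_j)$. For $K<M$, take $P=Z$. In general, let $p_1,\dots,p_r$ be the primes dividing $M$, and let $q_i$ be the least power of $p_i$ exceeding $K^{1/r}$. On the cube, $P_i=1-\binom{Z+q_i-1}{q_i-1}$ is a multilinear integer polynomial of degree less than $q_i$, by Vandermonde's identity. By \eqref{eq:lucas}, $p_i\mid P_i$ exactly when $q_i\mid Z$. So $\sum_i(M/p_i)P_i$ vanishes modulo $M$ exactly when $\prod_iq_i$ divides $Z$. Since $0\le Z\le K<\prod_iq_i$, this means $Z=0$.
\end{proof}

\begin{lemma}\label{lem:pgroup}
Let $G$ be a finite $p$-group and $g_0,\dots,g_n\in G$. On $\{0,1\}^n$, the indicator of $g_1^{x_1}\cdots g_n^{x_n}=g_0$ is a multilinear polynomial over $\F_p$ of degree less than $|G|$.
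\end{lemma}
\begin{proof}
The augmentation ideal $I$ of $\F_p[G]$ is nilpotent and has dimension $|G|-1$, so $I^{|G|}=0$. Hence $\prod_ig_i^{x_i}=\prod_i(1+x_i(g_i-1))$ has degree less than $|G|$ in $x$. Take the coefficient of $g_0$.
\end{proof}

\section{$\HM_M$}\label{sec:horn}

\subsection{Algorithm for $\HM_M$}

Identify an assignment with its set of true variables. The solutions of a Horn formula form a family $\mathcal F$ closed under intersection. If $S$ is contained in a member of $\mathcal F$, then there is a least such member $\overline S$, and unit propagation finds it. For cyclic groups the next proposition is due to~\cite{BGG,NSZ}.

\begin{proposition}\label{prop:hornalg}
Let $G$ be a $p$-group. Every satisfiable instance of $\HS_G$ has a solution $\overline S$ with $|S|<|G|$. Hence the problem is solvable in time $n^{|G|+O(1)}$.
\end{proposition}
\begin{proof}
Let $F=\sum_Sc_S\prod_{i\in S}x_i$ be the polynomial of Lemma~\ref{lem:pgroup}. For $Z\in\mathcal F$ put $d_Z=\sum_{S:\overline S=Z}c_S$. Then
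\[
F(Y)=\sum_{Z\in\mathcal F,\ Z\subseteq Y}d_Z\qquad\text{for all }Y\in\mathcal F.
\]
Take a minimal $X\in\mathcal F$ with $F(X)\ne0$. By induction on $|Z|$, we have $d_Z=0$ for every $Z\in\mathcal F$ properly contained in $X$. So $d_X\neq0$, and $X=\overline S$ for some $S$ with $c_S\ne0$.
\end{proof}

\subsection{Hardness of $\HM_M$}

\begin{proposition}\label{prop:hornhard}
Let $P$ represent $\mathsf{NAND}_K$ modulo $M$ with degree $D$. Satisfiability of a circuit with at most $K\lambda$ inputs and $s$ gates reduces to $\HM_M(n)$ with $n\le2s+(K2^\lambda+1)^D$.
\end{proposition}
\begin{proof}
Pad the input with dummy bits and split it into $K$ blocks of $\lambda$ bits. The instance has three parts.

\emph{Selectors.} For $j\in[K]$ and $v\in\{0,1\}^\lambda$, create a variable $z_{j,v}$. Add $\neg z_{j,v}\vee\neg z_{j,v'}$ for $v\ne v'$. Then $y_j=\sum_vz_{j,v}$ is $0$ or $1$ in every solution.

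\emph{Evaluation.} For each gate $e$, create variables $t_{e,0}$ and $t_{e,1}$. If $e$ is an input in block $j$ and $v$ gives it the value $\alpha$, add $z_{j,v}\to t_{e,\alpha}$. If $e=\phi(e',e'')$, add $t_{e',\alpha}\wedge t_{e'',\beta}\to t_{e,\phi(\alpha,\beta)}$ for all bits $\alpha,\beta$, and treat gates of smaller fan-in likewise. Add $\neg t_{o,0}$ for the output gate $o$.

\emph{Congruence.} For each set $S$ of between $2$ and $D$ selectors from distinct blocks, create a variable $z_S$. Fix $z\in S$ and impose $z_S\leftrightarrow z\wedge z_{S\setminus\{z\}}$, where the variable of a singleton is the selector itself. This takes three Horn clauses and forces $z_S$ to be the product of the selectors in $S$. After expansion, $P(y_1,\dots,y_K)\equiv0\pmod M$ is a linear congruence in these variables. It is our global constraint.

In a solution all $y_j$ equal $1$, so the selectors specify a complete input. By induction along the circuit, $t_{e,\alpha}$ is true whenever $e$ takes the value $\alpha$ on this input. As $t_{o,0}$ is false, the circuit accepts. Conversely, given an accepted input, select its blocks, give each $z_S$ its forced value, and make $t_{e,\alpha}$ true exactly when $e$ takes the value $\alpha$. All constraints then hold.
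\end{proof}

For Theorem~\ref{thm:main}(2), combine this with Lemma~\ref{lem:nand} in two ways. First take $K=M-1$, $\lambda=\lceil b/K\rceil$ and $D=1$. Then take $\lambda=\lceil\log b\rceil$, $K=\lceil b/\lambda\rceil$ and $D=O_M(K^{1/r})$.

\begin{proof}[Proof of Corollary~\ref{cor:main} for $\HM_M$]
(a) Membership in $\WP$ follows by guessing the set $S$ of Proposition~\ref{prop:hornalg}. For hardness, take $K=h(k)$, $\lambda=\lceil\log N\rceil$, a prime $M>K$, and $D=1$.

(b) Prime powers are covered by Proposition~\ref{prop:hornalg}. For other $M$, Theorem~\ref{thm:main}(2) gives $n\le O(s)+2^{cb^{2/3}}$ with $c=c(M)$. For $b=h(k)\lceil\log N\rceil$ we have
\[
cb^{2/3}\le\max\{\lceil\log N\rceil,\ c^3h(k)^2\}.
\]
So a polynomial algorithm for this one modulus would put every problem of $\WP$ in $\FPT$.

(c) The reduction with $D=1$ takes time $n^{2+o(1)}$. We may assume $\varepsilon<1$, so that $M-1-\varepsilon>2$. An $O(n^{M-1-\varepsilon})$-time algorithm would then solve \CS\ in time $2^{(1-\varepsilon/(M-1))b}\poly(s)$.

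(d) For $s\le b^c$, the second reduction has $(\log n)^r/(\log\log n)^{r-1}=O(b)$. The excluded running time would thus be $2^{o(b)}$.
\end{proof}

\section{$\LM_M$}\label{sec:lin}

For $S\in\F_2^n$ write $\chi_S(x)=(-1)^{\langle S,x\rangle}$.

\subsection{Algorithm for $\LM_M$}

\begin{proposition}\label{prop:count}
Let $q$ be a fixed power of an odd prime $p$. The number of solutions of an instance of $\LM_q(n)$ can be computed modulo $p$ in deterministic time $n^{(q-1)/2+O(1)}$.
\end{proposition}
\begin{proof}
We may assume that the linear system is consistent, with solution space $x_0+U$. Put $k=(q-1)/2$. Take $0\le a_i<q$, and choose $0\le c<q$ with $c\equiv-1-a\pmod q$. Let $\ell_1,\dots,\ell_m$ list $a_i$ copies of each $x_i$ and $c$ copies of the constant $1$.

Write $e_d$ for the elementary symmetric polynomial of degree $d$. By \eqref{eq:lucas}, the indicator of the congruence equals $e_{2k}(\ell_1,\dots,\ell_m)$ over $\F_p$. Grouping monomials by their $k$th smallest index gives
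\[
e_{2k}(\ell_1,\dots,\ell_m)=\sum_{j=1}^mA_jB_j,\qquad
A_j=\ell_j\,e_{k-1}(\ell_1,\dots,\ell_{j-1}),\quad B_j=e_k(\ell_{j+1},\dots,\ell_m).
\]
Fix $j$. Both factors have degree at most $k$ in $x$. Substituting $x_i=(1-(-1)^{x_i})/2$ gives, in time $n^{k+O(1)}$, expansions $A_j=\sum_S\alpha_S\chi_S$ and $B_j=\sum_S\beta_S\chi_S$ over $\F_p$ in which $S$ has at most $k$ ones.

Let $\pi(S)$ be the restriction of $\langle S,\cdot\rangle$ to $U$. The sum of $\chi_S\chi_T$ over $U$ is $|U|$ if $\pi(S)=\pi(T)$, and is $0$ otherwise. Therefore
\[
\sum_{x\in x_0+U}A_j(x)B_j(x)=|U|\sum_{\xi}\Bigl(\sum_{\pi(S)=\xi}\alpha_S\chi_S(x_0)\Bigr)\Bigl(\sum_{\pi(T)=\xi}\beta_T\chi_T(x_0)\Bigr).
\]
Sorting the two lists by $\pi$ evaluates the right side in time $n^{k+O(1)}$. Finally, sum over the $m\le q(n+1)$ values of $j$.
\end{proof}

This gives the algorithm of Theorem~\ref{thm:main}(3). If $M=2q$, first move the congruence modulo $2$ into the linear system. For each $j\le n+2$, add $j$ independent uniformly random affine equations to the instance and count solutions modulo $p$. Accept if some count is nonzero.

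An unsatisfiable instance is never accepted. If there are $R\ge1$ solutions, some $j$ has $\mu=R2^{-j}\in[1/4,1/2]$. The solutions survive pairwise independently, each with probability $2^{-j}$. So exactly one survives with probability at least $\mu-\mu^2\ge3/16$, and constantly many repetitions suffice.

\subsection{Hardness of $\LM_M$}

\begin{proposition}\label{prop:linhard}
Let $M$ be odd, and let $P$ represent $\mathsf{NAND}_K$ modulo $M$ with degree $D$. Given an affine subspace $V\subseteq(\F_2^\lambda)^K$ and sets $T_1,\dots,T_K\subseteq\F_2^\lambda$, deciding whether $V$ meets $T_1\times\dots\times T_K$ reduces to $\LM_M(n)$ with $n\le K\lambda+(K2^\lambda+1)^D$.
\end{proposition}
\begin{proof}
Let $y_j(x)$ indicate that block $j$ of $x$ lies in $T_j$. Since $2$ is a unit modulo $M$, Fourier inversion writes $y_j$ as a combination of $2^\lambda$ characters over $\Z/M\Z$. Thus $P(y_1,\dots,y_K)=\sum_Sc_S\chi_S$ with at most $(K2^\lambda+1)^D$ terms. Keep the equations of $V$, add a variable $z_S=\langle S,x\rangle$ over $\F_2$ for each term, and require $\sum_Sc_S(1-2z_S)\equiv0\pmod M$. This congruence holds exactly when all $y_j$ equal $1$.
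\end{proof}

To encode \DE, pad the unknown vector with zeros and split it into $K$ parts of length $\lceil L/K\rceil$. Block $j$ holds part $j$ and two binary counters of $\lceil\log(L+1)\rceil$ bits each. The set $T_j$ says that the second counter equals the first plus the Hamming weight of the part.

The remaining conditions are affine, and they define $V$. The vector must lie in the given subspace, and the second counter of each block must equal the first counter of the next. The very first counter must be $0$, and the very last must be the target weight.

Taking $K=M-1$ and $D=1$ gives the first reduction of Theorem~\ref{thm:main}(3). For the second, take $K=\lceil L/\log L\rceil$, so that $\lambda=O(\log L)$. Work modulo the odd part $M'$ of $M$ with $D=O_M(K^{1/r})$, and multiply the resulting congruence by $M/M'$.

\begin{proof}[Proof of Corollary~\ref{cor:main} for $\LM_M$]
(a) Encode $k$-\CL\ on $N$ vertices with $K=\binom k2$ blocks, each holding two vertex names, so that $\lambda=2\lceil\log N\rceil$. Each $T_j$ is the edge relation, and $V$ equates the copies of each of the $k$ names. Take an odd prime $M>K$ and $D=1$. Then $n=O(k^2N^2)$.

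(c) An $O(n^\gamma)$-time algorithm solves \DE\ in time $2^{(\gamma+O(1))L/(M-1)}\poly(L)$. Under (D) this forces $\gamma\ge\delta(M-1)-O(1)$.

(d) In the second reduction, $(\log n)^r/(\log\log n)^{r-1}=O_M(L)$.
\end{proof}

\section{$\TM_M$}\label{sec:2sat}

For an element $v$ of a poset, let $\dn v=\{u:u\le v\}$ and $\up v=\{u:u\ge v\}$. The \emph{width} of a subset is the size of its largest antichain. By Dilworth's theorem, a set of width $W$ can be partitioned into $W$ chains. Bipartite matching finds such a partition in cubic time.

\subsection{Preprocessing}\label{sec:pre}

Find a solution of the clauses, rejecting if there is none. Negate variables so that this solution is all zeros, and adjust the congruence. Every clause now has a negative literal, so it is an implication or it forbids a pair of (possibly equal) variables.

Contract the strongly connected components of the implications, adding their weights. Write $u\le v$ when $v$ implies $u$. The solutions of the clauses are the down-sets that contain no forbidden pair.

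Call $u$ and $v$ \emph{compatible} if $\dn u\cup\dn v$ contains no forbidden pair. This remains true when $u$ and $v$ are replaced by smaller elements. Let $\mathcal P$ consist of the elements that are compatible with themselves and have nonzero weight in $\Z/M\Z$, with the inherited order and compatibility. A \emph{configuration} is a down-set of $\mathcal P$ whose elements are pairwise compatible.

A solution of the clauses meets $\mathcal P$ in a configuration of the same weight. Conversely, a configuration generates a solution of the clauses, and doing so adds only elements of weight zero. So we must decide whether some configuration $X$ has $\wt(X)=a$. This preprocessing takes time $O(n^3)$, and from now on we work inside $\mathcal P$.

\subsection{Minimal configurations}

A sequence in $\Z/M\Z$ is \emph{zero-sum-free} if no nonempty subsequence sums to zero. Its prefix sums, including the empty one, are then distinct, so its length is less than $M$.

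\begin{theorem}[Savchev and Chen~\cite{SC}]\label{thm:sc}
A zero-sum-free sequence in $\Z/M\Z$ of length greater than $M/2$ can be multiplied by a unit so that the least positive residues of its terms have sum less than $M$.
\end{theorem}

Let $p$ be the least prime factor of $M$, and put $g=M/p-1$. Note that $g=0$ when $M$ is prime.

\begin{lemma}\label{lem:minimal}
Let $X$ be an inclusion-minimal configuration of weight $a$, with $k$ maximal elements. Then $k\le M-1$. If $M$ is prime or $k>M/2$, the maximal elements can be listed as $v_1,\dots,v_k$ so that $X\setminus(\dn v_1\cup\dots\cup\dn v_g)$ has width at most $M^2$.
\end{lemma}
\begin{proof}
Removing an up-set of $X$ leaves a configuration. So no nonempty up-set of $X$ has weight zero. In particular, the weights of the maximal elements are zero-sum-free, and $k\le M-1$.

We claim that, in a suitable order, the subset sums of $\wt(v_1),\dots,\wt(v_g)$ meet every coset of every nonzero subgroup of $\Z/M\Z$. For prime $M$ there is only one such coset, and the empty sum meets it.

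Otherwise $k>M/2>g$. Multiplication by a unit permutes the cosets of each subgroup. So by Theorem~\ref{thm:sc} we may assume that the weights are integers $1\le n_1\le\dots\le n_k$ with sum less than $M<2k$. Then $n_{i+1}\le i+1$ for all $0\le i<k$, since otherwise the sum would be at least $i+(i+2)+2(k-i-1)=2k$. By induction on $i$, the subset sums of $n_1,\dots,n_i$ include $0,1,\dots,i$. A nonzero subgroup has index at most $M/p=g+1$, and the claim follows.

Suppose the set in the statement has width greater than $M^2$. Then it contains an antichain $Z$ of $M$ elements with a common weight $h\ne0$. Let $U$ consist of the elements of $X$ strictly above some element of $Z$. The sets $U$, $Z$ and $\{v_1,\dots,v_g\}$ are disjoint. For every nonempty $Z'\subseteq Z$ and every $V'\subseteq\{v_1,\dots,v_g\}$, the set $U\cup Z'\cup V'$ is a nonempty up-set of $X$, of weight
\[
\wt(U)+\wt(V')+|Z'|\,h.
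\]
By the claim, we can choose $V'$ so that the first two terms sum to a multiple of $h$. We can then choose $|Z'|\in\{1,\dots,M\}$ so that the total is zero, a contradiction.
\end{proof}

\subsection{The narrow case}

In this subsection, $\mathcal P$ is a poset with at most $n$ elements in which every $\dn v$ has width at most $W$. The width of $\mathcal P$ itself may be large. The \emph{level} of $u$ is
\[
\ell(u)=\lfloor\log|\up u|\rfloor.
\]
There are at most $\log n+1$ levels, and $u\le v$ implies $\ell(u)\ge\ell(v)$.

\begin{lemma}\label{lem:tracks}
In time $O(n^3)$ we can partition each level into chains, called \emph{tracks}, so that every set $\dn v$ meets at most $9W^3$ tracks of each level.
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the set of elements of level $\ell$. Take $u\in\mathcal L$ and an antichain $u_1,\dots,u_t$ in $\up u\cap\mathcal L$. Each $\up u_i$ is contained in $\up u$. Each $v$ lies in at most $W$ of these sets, because $\dn v$ has width at most $W$. Hence
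\[
t\,2^\ell\le\sum_i|\up u_i|\le W|\up u|<W2^{\ell+1}.
\]
So $\up u\cap\mathcal L$ has width less than $2W$.

For a nonempty chain $Q\subseteq\mathcal L$, let $N(Q)$ be the set of elements of $\mathcal L$ comparable with (or equal to) some element of $Q$. It is contained in $\dn(\max Q)\cup(\up(\min Q)\cap\mathcal L)$, so it has width at most $3W$.

Choose an inclusion-maximal antichain $A$ of $\mathcal L$, and assign each element of $\mathcal L$ to a comparable element of $A$. The class of $z\in A$ lies in $N(\{z\})$, so we can split it into at most $3W$ chains. These are the tracks.

If the class of $z$ meets a chain $Q\subseteq\mathcal L$, then $z\in N(Q)$. Since $A$ is an antichain, $Q$ meets at most $3W$ classes, and hence at most $9W^2$ tracks. Finally, $\dn v\cap\mathcal L$ is a union of at most $W$ chains.
\end{proof}

\begin{proposition}\label{prop:narrow}
Give $\mathcal P$ weights in $\Z/M\Z$ and a symmetric compatibility relation. Consider the problem of deciding whether there are pairwise compatible $v_1,\dots,v_k$, not necessarily distinct, with $\wt(\dn v_1\cup\dots\cup\dn v_k)=a$. It reduces in time $O(n^4)$ to the disjunction of $O((\log n)^{k^2W})$ instances of $k$-\CL\ on at most $kn$ vertices. The implied constants are computable from $k$, $W$ and $M$.
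\end{proposition}
\begin{proof}
We fix two decompositions of each set $\dn v$. The first is a partition into chains $Q_1(v),\dots,Q_W(v)$, some possibly empty. The second is the partition into \emph{pieces}, the nonempty intersections of $\dn v$ with tracks. By Lemma~\ref{lem:tracks}, $v$ has at most $9W^3$ pieces in each level, and we number them arbitrarily. A piece is an initial segment of its track. So any two pieces, even of different elements, are nested or disjoint.

The \emph{signature} of a tuple $(v_1,\dots,v_k)$ consists of the following data.
\begin{enumerate}
\item[(i)] For $i<j$ and $c\in[W]$, the level $\beta_{ijc}$ of the least element of $Q_c(v_j)\setminus\dn v_i$, with $\beta_{ijc}=-1$ if this set is empty. We call the levels that occur here \emph{critical}.
\item[(ii)] For each $j$, the weight of
\[
R_j=\bigcup_{c\in[W]}\bigl\{u\in Q_c(v_j):\ \ell(u)\text{ is not critical, and }\ell(u)<\beta_{ijc}\text{ for all }i<j\bigr\}.
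\]
\item[(iii)] For each $j$ and each critical level, the number of pieces of $v_j$ in that level and their weights.
\item[(iv)] For $i\ne j$ and each critical level, which pieces of $v_i$ in that level are contained in which pieces of $v_j$.
\end{enumerate}
There are at most $(\log n+2)^{k^2W}$ possibilities for (i). At most $k^2W$ levels are critical, so each of these leaves boundedly many possibilities for (ii)--(iv).

\emph{The signature determines the weight of $X=\bigcup_j\dn v_j$.} Let $i<j$, and let $u\in Q_c(v_j)$ have a noncritical level. We claim that
\[
u\notin\dn v_i\iff\ell(u)<\beta_{ijc}.
\]
If $Q_c(v_j)\subseteq\dn v_i$, both sides are false. Otherwise let $z$ be the least element of $Q_c(v_j)\setminus\dn v_i$. If $u<z$, then $u\in\dn v_i$ and $\ell(u)\ge\ell(z)=\beta_{ijc}$. If $u\ge z$, then $u\notin\dn v_i$ and $\ell(u)\le\beta_{ijc}$, and the inequality is strict because $\ell(u)$ is not critical. This proves the claim.

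Thus $R_j$ is the part of $\dn v_j\setminus\bigcup_{i<j}\dn v_i$ in noncritical levels. So the weight of $X$ in those levels is the sum of the entries in (ii). In a critical level, $X$ is the disjoint union of the distinct inclusion-maximal pieces among those of $v_1,\dots,v_k$. Item (iv) tells us which pieces are maximal and which coincide, and (iii) gives their weights.

\emph{The signature can be checked on pairs.} Enumerate the candidate signatures $\sigma$, and keep those for which the rule just described returns $a$. For each of them, build a $k$-partite graph.
\begin{itemize}
\item Part $j$ contains the elements $v$ that, in the role of $v_j$, agree with (ii) and (iii). Here the numbers $\beta_{ijc}$ and the critical levels are read from $\sigma$, so this is a condition on $v$ alone.
\item Vertices in parts $i<j$ are adjacent if they are compatible and agree with the entries of (i) and (iv) for that pair of indices.
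\end{itemize}
The $k$-cliques of this graph are exactly the pairwise compatible tuples with signature $\sigma$. In particular, a candidate that is not the signature of any tuple yields no clique. So some graph has a $k$-clique if and only if the required tuple exists.

The decompositions take time $O(n^4)$, and each graph is built in time $O(n^3)$.
\end{proof}

\subsection{Algorithm for $\TM_M$}

After preprocessing, accept if $a=0$. Otherwise perform the following steps, and reject if neither accepts.
\begin{enumerate}
\item If $M$ is composite, try all sets of at most $M/2$ pairwise compatible elements. Accept if one of them generates a down-set of weight $a$.
\item For every tuple $v_1,\dots,v_g$ of pairwise compatible elements, put $Y=\dn v_1\cup\dots\cup\dn v_g$. Let $\mathcal P_Y$ consist of the $u\notin Y$ that are compatible with all of $v_1,\dots,v_g$ and for which $\dn u\setminus Y$ has width at most $M^2$. Apply Proposition~\ref{prop:narrow} to $\mathcal P_Y$ with $W=M^2$, $k=M-1-g$ and target $a-\wt(Y)$. Accept if one of the graphs has a $k$-clique.
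\end{enumerate}

\paragraph{Correctness.} The set $\mathcal P_Y$ is a down-set of $\mathcal P\setminus Y$. So the down-set of $u$ in $\mathcal P_Y$ is $\dn u\setminus Y$, and the proposition applies. A tuple found in Step 2, together with $v_1,\dots,v_g$, generates a configuration of weight $a$.

Conversely, let $X$ be a minimal configuration of weight $a\ne0$. If Step 1 does not find it, the last assertion of Lemma~\ref{lem:minimal} applies. For the first $g$ maximal elements in that lemma, we have $X\setminus Y\subseteq\mathcal P_Y$. This set is generated by the remaining maximal elements, of which there are between $1$ and $M-1-g$. Repeating one of them if necessary gives a tuple that Step 2 detects.

\paragraph{Run-time.} For prime $M$ we have $g=0$, so Proposition~\ref{prop:narrow} is used once, with $k=M-1$. This is the reduction in Theorem~\ref{thm:main}(1). For general $M$, Step 1 takes time $n^{M/2+O(1)}$. With the algorithm of~\cite{NP}, the exponent of Step 2 is at most
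\[
\Bigl(\frac1p+\Bigl(1-\frac1p\Bigr)\frac\omega3\Bigr)M+O(1)\le\Bigl(\frac12+\frac\omega6\Bigr)M+O(1)\le0.9M+O(1).
\]

\subsection{Hardness of $\TM_M$}\label{sec:2hard}

Let $k<M$, and take a graph on $N$ vertices. Create a variable $z_{j,v}$ for each $j\in[k]$ and each vertex $v$. For $(i,u)\ne(j,v)$, add the clause $\neg z_{i,u}\vee\neg z_{j,v}$ unless $i\ne j$ and $uv$ is an edge. Require $\sum_{j,v}z_{j,v}\equiv k\pmod M$.

The clauses allow at most one true variable for each $j$. Since $k<M$, the congruence holds exactly when there is one for every $j$. So the solutions are the ordered $k$-cliques. Taking $k=M-1$ completes the proof of Theorem~\ref{thm:main}.

Taking a prime $M>k$ shows $\Wo$-hardness. For prime $M$, the disjoint union of the graphs produced by our algorithm is a single equivalent instance of $(M-1)$-\CL, computed in time $O_M(n^4)$. This gives membership in $\Wo$ and completes the proof of Corollary~\ref{cor:main}.

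\appendix
\section{The dichotomy for finite groups}\label{app:groups}

We prove Theorem~\ref{thm:groups}. The Ramsey and commutator arguments come from the study of programs and equations over groups~\cite{BST,GR}. For satisfiability of programs without local constraints, see~\cite{IKKW}.

\subsection{The tractable cases}

For \HS, use Proposition~\ref{prop:hornalg}. For \TS, let $G$ be nilpotent, hence the direct product of its Sylow subgroups. By Lemma~\ref{lem:pgroup}, the global constraint is a conjunction of equations $F_p(x)=1$, one for each prime $p$ dividing $D=|G|$. Here $F_p$ is a polynomial over $\F_p$ of degree less than $D$.

Represent the solutions of the clauses as down-sets, as in Section~\ref{sec:pre}, but delete no elements. Let $X$ be minimal among those satisfying the global constraint. Removing a set $T$ of maximal elements of $X$ preserves the clauses. The resulting value of $F_p$ is a multilinear polynomial of degree less than $D$ in the indicator vector of $T$.

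Put $t=D\cdot D!$. Suppose that the number of maximal elements is sufficiently large in terms of $G$. By Ramsey's theorem, there is a set $T$ of $t$ of them such that, for every $p$, the coefficient of a monomial supported in $T$ depends only on its degree $j$. Call this coefficient $c_{p,j}$. Removing $T$ changes $F_p$ by
\[
\sum_{j=1}^{D-1}c_{p,j}\binom tj.
\]
This is zero in $\F_p$, since $D$ divides $\binom tj=\frac tj\binom{t-1}{j-1}$. That contradicts the minimality of $X$. So $X$ has $O_G(1)$ maximal elements, and we can try all choices of them in polynomial time.

\subsection{The hard cases}

If $G$ is nilpotent but not a $p$-group, it has a cyclic subgroup whose order is a product of two distinct primes. Corollary~\ref{cor:main}(b) then gives the hardness of $\HS_G$.

Suppose that $G$ is not nilpotent. The $K$th term of its lower central series is nontrivial and is generated by left-normed commutators of length $K$. So for every $K$ there are $h_1,\dots,h_K$ with $g_0=[h_1,\dots,h_K]\ne1$, and we can find them by exhaustive search. For bits $y_1,\dots,y_K$,
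\[
[h_1^{y_1},\dots,h_K^{y_K}]=g_0\iff y_1=\dots=y_K=1,
\]
because a commutator with a trivial entry is trivial. The left side expands into $O(2^K)$ factors $(h_j^{\pm1})^{y_j}$.

In Proposition~\ref{prop:hornhard} and Section~\ref{sec:2hard}, the congruence serves only to force each bit $y_j=\sum_vz_{j,v}$ to equal $1$. Replace it by the commutator equation. Write each factor as $\prod_v(h_j^{\pm1})^{z_{j,v}}$, use a fresh copy of $z_{j,v}$ for each occurrence, and attach the identity of $G$ to all other variables.

For the fixed group $G$, this reduces $k$-\CL\ to $\TS_G$ with $O(2^kN)$ variables. It also reduces \CS\ with $K\lceil\log N\rceil$ inputs and $s$ gates to $\HS_G$ with $O(s+2^KN)$ variables. Polynomial algorithms would therefore imply $\FPT=\Wo$ and $\FPT=\WP$, respectively.\qed

\end{document}
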